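\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\1}{\mathbf{1}}
\newenvironment{claim}[1]
 {\par\bigskip\noindent\textbf{#1.}\ \itshape}{\par\bigskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\QED}{\ \emph{Q.E.D.}\par\medskip}

\title{\Large\textbf{Non-singlet spectra of matrix quantum mechanics
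at large $N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum mechanics of a Hermitian $N\times N$ matrix in a single-trace
potential is studied, as $N\to\infty$, in all sectors of its $U(N)$ symmetry.
It is proved that every excitation energy in a bounded range is asymptotically
a singlet excitation energy plus a sum of eigenvalues of the
Marchesini-Onofri operator, with explicit multiplicities. The potential need
not be convex, the Fermi sea may be disconnected, and the critical points that
define the $c=1$ string may be approached at any rate. The ratios of the
non-singlet partition functions to the singlet one are determined at every
temperature, and the Polyakov loops are shown to become independent Gaussian
variables. The Regge law for the levels of a critical potential is also proved.
\end{abstract}

\newpage
\section{Introduction}

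The quantum mechanics of one Hermitian matrix, introduced by Br\'ezin,
Itzykson, Parisi and Zuber \cite{BIPZ}, is a basic example of a large $N$
limit. Near its critical points it defines two-dimensional string theory, as
reviewed in \cite{Kleb}. Its $U(N)$-invariant, or singlet, states are those of
$N$ free fermions. The other states are governed by Calogero type Hamiltonians
with spin, for which no solution is known in a general potential. They describe
world sheet vortices \cite{GK,BK} and long strings \cite{Mal}, and they enter
the matrix model of the two-dimensional black hole \cite{KKK}.

Our purpose is to determine the large $N$ limit of the non-singlet spectrum,
with complete proofs. In 1980 Marchesini and Onofri \cite{MO} argued that each
singlet level carries a tower of levels in the adjoint representation, at
heights $\Delta_1\leq\Delta_2\leq\cdots$ given by
\be
\mathrm{p.v.}\!\int \frac{f(x)-f(y)}{(x-y)^2}\,\rho(y)\,\dd y=\Delta f(x),
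\qquad \int f\rho=0,
\label{MO}\ee
where $\rho$ is the limiting density of the fermions. The argument, recalled in
\cite{Mal}, treats the spin term in first order perturbation theory and
replaces the fermions by their density. However, the spin term is not small.
It is unbounded, and its lowest eigenvalues are at least as large in order as
the singlet level spacing, which tends to zero at a critical point. To our
knowledge, the problem of deriving (\ref{MO}) from the finite $N$ Hamiltonian
has remained open.

The critical case has been particularly delicate. The early works \cite{GK,BK}
predicted a logarithmically divergent gap between the singlet and adjoint ground
states. Maldacena \cite{Mal} noticed that the adjoint spectrum extends far below
this value, and he also discussed general representations. Recently Klebanov,
Lin and Meshcheriakov \cite{KLM} examined (\ref{MO}) for three critical
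potentials. They confirmed the indication from the numerical bootstrap that
$\Delta_1$ stays finite, found the `Regge' behaviour $\Delta_n^2\sim 2n$, and
reported levels $\Delta_m+\Delta_n$ in the next representations. The low
temperature expansion of \cite{KLMY} is built on such multi-adjoint spectra.
These are the closest results to ours. They rest on numerical and formal
asymptotic methods.

We prove the predicted description for all representations simultaneously,
and for potentials that may depend on $N$, so that the double scaling limit is
included. We also obtain the limits of the partition functions at all
temperatures and the limiting law of the thermal holonomy. For the harmonic
oscillator these reduce to formulae of Stanley \cite{Stan} and of
\cite{Sund,AMMPV}. A non-degeneracy assumption on the potential is needed,
and Remark 6.5 shows that (\ref{MO}) can give the wrong gap without it.

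The main step is to bound the spin term from below by Casimir operators of
block subgroups of $U(N)$, chosen on all length scales down to about
$N^{-1/2}$. This is akin to the comparison of card shuffles with random
transpositions \cite{DSC}. It supplies the compactness required for a
convergence argument for quadratic forms in the style of \cite{KS}, and it
controls the heat trace even at a critical point.

The paper is arranged in the following way. Chapter 2 fixes the assumptions and
recalls the reduction to the eigenvalues. In Chapter 3 we construct the
limiting Hamiltonians and state the Regge law, Theorem 3.2. Chapter 4 locates
the eigenvalues of the matrix in states of low energy, and Chapter 5 treats the
spin term at fixed eigenvalues. Our main results are Theorem 6.1 on the spectra,
Theorem 6.2 on the partition functions and Corollary 6.3 on the holonomy.
Chapter 7 indicates what remains open. Two appendices contain the proofs that
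concern operators in one variable.

\section{Some facts about matrix quantum mechanics}

The material of this chapter is standard. Throughout the paper $c$ and $C$ are
positive constants independent of $N$, which may change from line to line, and
$N$ is taken sufficiently large.

\subsection{Definitions}

Let $J\subset\bR$ be a closed interval with non-empty interior, bounded or not.
Consider real functions $V_N,V\in C^2(J)$ such that $V_N\to V$ in $C^2$ on
compact subsets of $J$ and $V_N(y)\geq c|y|-C$. The Hamiltonian is
\be
H=-\frac{1}{2N}\nabla_M^2+N\tr V_N(M).
\label{H}\ee
It acts on functions of the Hermitian $N\times N$ matrices $M$ with spectrum in
$J$. We use the metric $\tr (\dd M)^2$ and Dirichlet boundary conditions.
The Fermi level $\mu$ and the density $\rho$ on $J$ are defined by
\be
\rho(y):=\frac1\pi\sqrt{2(\mu-V(y))_+},\qquad \int_J\rho=1.
\label{rho}\ee
The following hypothesis is in force from now on.

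\begin{claim}{Assumption A}
Every $z\in J$ with $V(z)=\mu$ is either an interior point of $J$ with
$V'(z)\neq0$, or a \emph{critical point}, which here means that
$V'(z)=0>V''(z)$. If a critical point $z$ is an endpoint of $J$, then
$V_N'(z)=0$ for all $N$.
\end{claim}

There are thus finitely many such $z$. One critical example is the double well
$V_N=-\frac12y^2+g_Ny^4$ on $\bR$, with $g_N\to 1/3\pi$ at an arbitrary rate.
Another is $\frac12y^2+g_Ny^4$ with $g_N\to-\sqrt2/6\pi$ and walls at the two
maxima. In that case a dilation makes $J$ independent of $N$. It multiplies $H$
by a factor tending to $1$, which does not affect our results.

\subsection{The reduced systems}

For a finite dimensional unitary representation $R$ of $U(N)$, let $H_R$ be the
operator (\ref{H}) on the $R$-valued functions with
$\Psi(gMg^{-1})=R(g)\Psi(M)$. The spectrum of $H$ is the union of the spectra of
the $H_R$ for irreducible $R$, each repeated $\dim R$ times. Denote by $R[0]$
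the zero weight space and by $E_{ij}$ the matrix units. On $R[0]$ we have the
operators
\be
A_{ij}:=R(E_{ij})R(E_{ji})=A_{ji}\geq0\qquad(i\neq j).
\ee

Restrict $\Psi$ to the chamber
$\cC=\{x_1<\cdots<x_N\}\subset(\operatorname{int}J)^N$ of diagonal matrices,
and multiply it by $\prod_{i<j}(x_j-x_i)$. Up to a constant this is a unitary
map onto $L^2(\cC)\otimes R[0]$, and it turns $\nabla_M^2$ into
$\sum_i\partial_i^2-2\sum_{i<j}A_{ij}(x_i-x_j)^{-2}$. See \cite{BK,Mal}, or
\cite[Proposition 2.1]{FP} for the formula under a general polar action.
Matrices with a repeated eigenvalue form an algebraic set of codimension three,
which has zero capacity. Hence $C_c^\infty(\cC)\otimes R[0]$ is a form core, and
\be
H_R=H_0+S_R(x),\qquad
S_R(x):=\frac1N\sum_{i<j}\frac{A_{ij}}{(x_i-x_j)^2}.
\label{HR}\ee
Here $H_0$ is the singlet Hamiltonian, with Dirichlet conditions on
$\partial\cC$. It describes $N$ fermions with the one-particle Dirichlet operator
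\be
h=-\frac1{2N}\frac{\dd^2}{\dd y^2}+NV_N(y)\quad\hbox{on } L^2(J).
\ee
Hardy's inequality in each variable $x_{l+1}-x_l$ gives
\be
Q(x):=N^{-3}\sum_{l=1}^{N-1}(x_{l+1}-x_l)^{-2}\leq 8N^{-2}H_0+C.
\label{Hardy}\ee
In particular, $H_R$ and $H_0\otimes1$ have the same form domain. We write $E_0$
for the lowest eigenvalue of $H_0$, and put $Z_R(\beta):=\Tr e^{-\beta H_R}$ and
$Z_0(\beta):=\Tr e^{-\beta H_0}$.

An irreducible $R$ with $R[0]\neq0$ has a highest weight of the form
\be
(m_1,\ldots,m_N)=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\nu_2,-\nu_1),
\ee
where $\lambda$ and $\nu$ are partitions of the same integer $k$. We call it
$R_{\lambda,\nu}$. The adjoint representation corresponds to $k=1$. On $R[0]$,
half of the quadratic Casimir operator is
\be
\sum_{i<j}A_{ij}=C(R):=\frac12\sum_im_i^2+\frac12\sum_{i<j}(m_i-m_j).
\ee
The last sum is at least $(N-1)(m_1-m_N)$. It is also at least $Nk$, because
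$\sum_j|m_i-m_j|\geq N|m_i|$. Consequently
\be
C(R)\geq N\ \hbox{ if } k\geq1,\qquad C(R)\geq \tfrac12Nk,\qquad
C(R)=Nk+O(1)\ \hbox{ for fixed }\lambda,\nu.
\label{Cas}\ee

\section{Construction of the limiting Hamiltonians}

We define the Marchesini-Onofri operator $L$ as the self-adjoint operator on
$L^2(\rho\,\dd y)$ belonging to the quadratic form
\be
\cE(f):=\frac12\iint\frac{|f(x)-f(y)|^2}{(x-y)^2}\rho(x)\rho(y)\,\dd x\,\dd y.
\label{form}\ee
The domain consists of all $f$ for which this is finite, and the form is closed
by Fatou's lemma. The kernel of $L$ consists of the constants. Its orthogonal
complement is denoted by $\fh$.

Let $q$ be the quantile function, $\int_{y\leq q(s)}\rho(y)\dd y=s$. Composition
with $q$ identifies $L^2(\rho\,\dd y)$ with $L^2[0,1]$, where the form reads
\be
\cE(f)=\frac12\int_0^1\!\!\int_0^1
\frac{|f(s)-f(t)|^2}{(q(s)-q(t))^2}\,\dd s\,\dd t.
\label{form2}\ee
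The next two statements are proved in Appendix A, independently of the rest of
the paper.

\begin{claim}{Lemma 3.1}
The Lipschitz functions on $[0,1]$ are a core for the form (\ref{form2}).
\end{claim}

\begin{claim}{Theorem 3.2}
The operator $L$ has discrete spectrum. Its eigenvalues
$0<\Delta_1\leq\Delta_2\leq\cdots$ on $\fh$ satisfy
\be
\#\{n\,|\,\Delta_n\leq E\}=\frac{E^2}{2}\sum_z\frac1{|V''(z)|}+o(E^2)
\qquad(E\to\infty),
\label{Regge}\ee
where $z$ runs over the critical points of Assumption A.
\end{claim}

In both examples of subsection 2.1 the sum equals $1$. Thus $\Delta_n^2\sim2n$,
as predicted in \cite{KLM}.

Let $[\lambda]$ be the irreducible representation of the symmetric group $\fS_k$
with character $\chi^\lambda$. For $R=R_{\lambda,\nu}$ we set
\be
\cF_R:=\bigl([\lambda]\otimes[\nu]\otimes\fh^{\otimes k}\bigr)^{\fS_k},
\qquad L_R:=L^{(1)}+\cdots+L^{(k)},
\label{FR}\ee
where $L^{(a)}$ acts on the $a$-th copy of $\fh$. The eigenvalues
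$\Delta^R_1\leq\Delta^R_2\leq\cdots$ of $L_R$ are sums
$\Delta_{n_1}+\cdots+\Delta_{n_k}$. A multiset $\{n_1,\ldots,n_k\}$ contributes
with multiplicity $\dim([\lambda]\otimes[\nu])^Y$, where $Y\subset\fS_k$ is the
stabilizer of $(n_1,\ldots,n_k)$. If $a_j(\sigma)$ is the number of $j$-cycles
of $\sigma$, then averaging over $\fS_k$ gives
\be
\Tr e^{-\beta L_R}=\frac1{k!}\sum_{\sigma\in\fS_k}
\chi^\lambda(\sigma)\chi^\nu(\sigma)\prod_j\zeta(j\beta)^{a_j(\sigma)},
\qquad \zeta(\beta):=\sum_{n\geq1}e^{-\beta\Delta_n}.
\label{trace}\ee

We shall also need the reducible representations
$R=\bS_\lambda\otimes\bS_\nu^*$, where $\bS_\lambda$ is the polynomial
representation with highest weight $\lambda$. For these, $\cF_R$ and $L_R$ are
defined by (\ref{FR}) with $L^2[0,1]$ in place of $\fh$. Then (\ref{trace})
holds with $1+\zeta$ in place of $\zeta$.

\section{Where are the eigenvalues of the matrix?}

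Let $\epsilon_1<\epsilon_2<\cdots$ be the eigenvalues of $h$, and put
\be
\mu_N:=\epsilon_N/N,\qquad W:=(\log N)^2,\qquad \ell_N:=N^{-1/2}(\log N)^2.
\ee
Dirichlet-Neumann bracketing gives the Weyl law $\mu_N\to\mu$, as well as
\be
\#\{a\,|\,\epsilon_a\leq\epsilon_N+u\}\leq CN(1+u/N)^{3/2}\qquad(u\geq0).
\label{Weyl}\ee
A point $y\in J$ is called \emph{allowed} if $V_N(y)<\mu_N$. The
\emph{turning points} are the solutions of $V_N=\mu_N$ in $J$, together with
those local maxima of $V_N$ near the critical points that are allowed. There are
one or two turning points near each solution of $V=\mu$, and no others. Let
$d(y)$ be the minimum of $1$ and the distance from $y$ to the turning points.
By moving downhill from a turning point $a$, we see that for some fixed
$\ell_*>0$
\be
\hbox{every $0<\ell\leq\ell_*$ admits an allowed $y$ with }|y-a|=d(y)=\ell.
\label{down}\ee

Fix a small constant $\theta>0$. We say that $(y,r)$ is \emph{admissible} if
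\be
y\hbox{ is allowed},\qquad 0<r\leq\theta d(y),\qquad Nr\,d(y)\geq(\log N)^3.
\label{adm}\ee
Let $P_-$ and $P_+$ be the spectral projections of $h$ for
$(-\infty,\epsilon_N-W)$ and $(-\infty,\epsilon_N+W]$, and let
$F:=\{y\in J\,|\,V_N(y)>\mu_N,\ d(y)\geq\ell_N\}$. Appendix B establishes the
following one-particle estimates.

\begin{claim}{Lemma 4.1}
(a) $\Tr(\1_FP_+)=O(N^{-\infty})$.

\noindent
(b) If $(y,r)$ is admissible, then $\Tr(\1_IP_-)\geq cNr\,d(y)$ for every
interval $I\subset J\cap(y-r,y+r)$ of length at least $r/2$.

\noindent
(c) $\liminf N^{-1}\Tr(\1_IP_-)\geq\int_I\rho$ for every fixed interval
$I\subset J$.
\end{claim}

Let $\cK$ be spanned by those Slater determinants of eigenfunctions of $h$ in
which all orbitals in the range of $P_-$ are occupied and all orbitals outside
the range of $P_+$ are empty. The projection $\Pi$ onto $\cK$ commutes with
$H_0$, and
\be
\|H_0\Pi\|\leq CN^2,\qquad H_0-E_0\geq W(1-\Pi).
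\label{Pi}\ee
We measure the distance of $x\in\cC$ from the density $\rho$ by
\be
D(x):=\sup\Bigl\{\Bigl|\frac1N\sum_ig(x_i)-\int g\rho\Bigr|\ \Big|\
|g|\leq1,\ |g'|\leq1\Bigr\}.
\ee

\begin{claim}{Proposition 4.2}
There are $c>0$ and $\gamma_N\to0$ with the following property. Let
$\cG\subset\cC$ be the set of configurations for which

(G1) no $x_i$ lies in $F$,

(G2) $(y-r,y+r)$ contains at least $cNr\,d(y)$ of the $x_i$ whenever $(y,r)$ is
admissible,

(G3) $D(x)\leq\gamma_N$.

\noindent
Then, uniformly for unit vectors $\psi\in\cK$,
\be
\int_{\cC\setminus\cG}|\psi|^2=O(N^{-\infty}),\qquad
\int Q|\psi|^2\leq C,\qquad \int_{D>2\gamma_N}Q|\psi|^2\to0.
\label{good}\ee
Moreover, locally uniformly in $\beta>0$,
\be
\Tr\bigl((1-\Pi)e^{-\beta H_0}\bigr)=O(N^{-\infty})\,Z_0(\beta).
\label{Gibbs}\ee
\end{claim}

\head{Proof}
The one-particle density matrix of $\psi$ is at most $P_+$. Hence Lemma 4.1(a)
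bounds the probability that (G1) fails.

Write $\psi=\psi_-\wedge\psi'$, where $\psi_-$ is the Slater determinant filling
$P_-$ and $\|\psi'\|=1$. Apply the contraction $e^{-t\1_I/2}$, $t>0$, to every
particle. The image of $\psi_-$ is decomposable, and exterior multiplication by a
decomposable vector has operator norm at most the norm of that vector. The
number $n_I$ of particles in $I$ therefore obeys
\be
\langle\psi,e^{-tn_I}\psi\rangle\leq\det\bigl(1-(1-e^{-t})P_-\1_IP_-\bigr)
\leq e^{-(1-e^{-t})T_I},\qquad T_I:=\Tr(\1_IP_-).
\label{Chern}\ee
With $t=1$, the event $n_I\leq T_I/4$ has probability at most $e^{-T_I/4}$. The
interval in Lemma 4.1(b) can always be chosen with endpoints in
$N^{-1}\mathbb{Z}$. Only $O(N^2)$ intervals arise in this way, and they have
$T_I\geq c(\log N)^3$. This takes care of (G2).

With small $t$, (\ref{Chern}) and Lemma 4.1(c) show that
$n_I\geq N(\int_I\rho-\gamma)$ up to an exponentially small probability, for
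fixed $I$ and $\gamma>0$. Since the total number of particles is $N$, the event
$D>\gamma$ is exponentially unlikely as well. We obtain the first part of
(\ref{good}) by letting $\gamma_N\geq N^{-1/2}$ tend to zero slowly enough.

The second part follows from (\ref{Hardy}) and (\ref{Pi}). For the third, take
$\chi:=\min(1,(D/\gamma_N-1)_+)$. As $D$ is $N^{-1/2}$-Lipschitz, we have
$|\nabla\chi|\leq1$, and
\be
\langle\chi\psi,H_0\chi\psi\rangle
=\operatorname{Re}\langle\chi^2\psi,H_0\psi\rangle
+\frac1{2N}\|\psi\nabla\chi\|^2\leq CN^2\|\chi\psi\|+1.
\ee
Now apply (\ref{Hardy}) to $\chi\psi$, whose norm tends to zero.

Finally, consider the Gibbs measure on Slater determinants. If an orbital $a>N$
is occupied, move its particle to the lowest empty orbital. This map is at most
$N$-to-one and lowers the energy by at least $\epsilon_a-\epsilon_N$. So $a$ is
occupied with probability at most $Ne^{-\beta(\epsilon_a-\epsilon_N)}$. By
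(\ref{Weyl}), the sum over $\epsilon_a>\epsilon_N+W$ is $O(N^{-\infty})$. If none
of these orbitals is occupied but one below $\epsilon_N-W$ is empty, move the
highest particle to the lowest empty orbital. This map is at most $CN^2$-to-one
and lowers the energy by at least $W$, and (\ref{Gibbs}) follows.\QED

Let $\1_{\mathrm{bad}}$ be the indicator function of $\cC\setminus\cG$. Since
$\1_{\mathrm{bad}}\leq2\Pi\1_{\mathrm{bad}}\Pi+2(1-\Pi)$, the proposition and
(\ref{Pi}) imply
\be
\1_{\mathrm{bad}}\leq o(1)+\frac2W(H_0-E_0),\qquad
\Tr(\1_{\mathrm{bad}}e^{-\beta H_0})=O(N^{-\infty})\,Z_0(\beta).
\label{bad}\ee

\section{The spin term at fixed eigenvalues}

\subsection{Comparison with Casimir operators}

For $B\subset\{1,\ldots,N\}$, let $U(B)\subset U(N)$ be the unitary group of the
corresponding coordinates. Let $P_B$ be the projection of $R[0]$ onto its
$U(B)$-invariant vectors. The first inequality in (\ref{Cas}), applied to the
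irreducible constituents of $R$ under $U(B)$, says that
\be
\sum_{i<j,\ i,j\in B}A_{ij}\geq|B|\,(1-P_B).
\label{block}\ee
Thus, if the particles in $B$ lie in an interval of length $r$, then their pairs
contribute at least $|B|(Nr^2)^{-1}(1-P_B)$ to $S_R(x)$.

\begin{claim}{Proposition 5.1}
There are constants $c,C,E_*$ such that, for $x\in\cG$ and $E\geq E_*$, the set
$\{1,\ldots,N\}$ has a partition into at most $CE^3$ blocks $B$ of consecutive
indices with
\be
S_R(x)\geq cE\,(1-P),\qquad P:=\prod_BP_B,
\label{comp}\ee
for every $R$. For fixed $E$ and large $N$, each block has at least $c(E)N$
elements.
\end{claim}

\head{Proof}
If $E\geq N^{1/3}$, then we take singletons, for which $P=1$. Otherwise put
$\ell:=\max(e^{-E},\sqrt E\,\ell_N)$. This is as small as we wish if $E_*$ and
$N$ are large.

By (G1), all particles with $d\geq\ell$ are at allowed points. The allowed part
of $\{d\geq\ell\}$ consists of boundedly many intervals of length at least $c$.
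Since $d$ is $1$-Lipschitz, we can cut it into intervals with centres $y$ and
half-lengths $r$ between $\theta d(y)/4E$ and $\theta d(y)/E$. Their number is at
most $CE\log(1/\ell)\leq CE^2$. These pairs $(y,r)$ are admissible, because
$Nr\,d(y)\geq\theta N\ell_N^2/4$. We let the particles in each interval form a
block. By (G2) and (\ref{block}),
\be
S_R(x)\geq cE\sum_B(1-P_B),
\label{outer}\ee
with the sum over these blocks. It remains to treat the region $\{d<\ell\}$.

Suppose first that $\ell=e^{-E}$. For a turning point $a$, let
$B_n:=\{i\,|\,|x_i-a|\leq2^{-n}\}$. For any $i\neq j$, the sum of $4^n$ over the
$n$ with $i,j\in B_n$ is at most $\frac{16}3(x_i-x_j)^{-2}$. Hence
\be
S_R(x)\geq\frac3{16N}\sum_{n\geq0}4^n|B_n|\,(1-P_{B_n}).
\label{nest}\ee
If $3\ell\leq2^{-n}\leq\ell_*$, then (\ref{down}) provides an admissible pair
with $|y-a|=d(y)=2^{-n-1}$ and $r=\theta d(y)$. So (G2) gives
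$|B_n|\geq cN4^{-n}$. There are at least $cE$ such values of $n$. We let the
particles in each component of $\{d<\ell\}$ form one block $B$. The component
lies within distance $3\ell$ of a turning point $a$. Therefore $B\subset B_n$ and
$1-P_{B_n}\geq1-P_B$ for all these $n$, and (\ref{nest}) yields
$S_R(x)\geq cE(1-P_B)$. The number of components is bounded. Averaging these
inequalities with (\ref{outer}), we get (\ref{outer}) with the sum over all
blocks.

Suppose next that $\ell>e^{-E}$, which forces $E\geq\frac14\log N$. Cut
$\{d<\ell\}$ into intervals of length at most $(NE)^{-1/2}$. This needs at most
$CE(\log N)^2\leq CE^3$ intervals. By (\ref{block}), the pairs in each resulting
non-empty block contribute at least $E(1-P_B)$. So (\ref{outer}) again extends
to all blocks.

The projections $P_B$ of disjoint blocks commute, whence $\sum_B(1-P_B)\geq1-P$.
For fixed $E$ and large $N$ we are in the first case, and the bound on the block
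sizes follows from (G2) and (\ref{down}).\QED

\subsection{Trial vectors}

Fix partitions $\lambda,\nu$ of $k\geq1$. Let $U(N)$ act on
$\cT:=\operatorname{End}((\bC^N)^{\otimes k})$ by conjugation, and let
$\fS_k\times\fS_k$ act by left and right multiplication. We use the
Hilbert-Schmidt scalar product. Choose a self-adjoint minimal idempotent $e$ of
type $[\lambda]\otimes[\nu]$ in the group algebra of $\fS_k\times\fS_k$. By
Schur-Weyl duality, $e\cT\cong\bS_\lambda\otimes\bS_\nu^*$. For $N\geq2k$ this is
the sum of $R_{\lambda,\nu}$ and representations $R_{\lambda',\nu'}$ with
$|\lambda'|=|\nu'|<k$ \cite{Koike}. In the rest of this chapter $R$ is either
$e\cT$ or its constituent $R_{\lambda,\nu}$.

Given a partition of $\{1,\ldots,N\}$ into $m$ blocks, Schur-Weyl duality also
shows that the $\prod_BU(B)$-invariants in $\cT$ are spanned by the $k!\,m^k$
tensors
\be
(\1_{B_1}\otimes\cdots\otimes\1_{B_k})\,\sigma,\qquad\sigma\in\fS_k,
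\label{inv}\ee
where the $B_a$ are blocks and $\1_B$ is the diagonal projection in $\bC^N$. By
(\ref{comp}), $S_R(x)$ has at most $CE^{3k}$ eigenvalues below $cE$. Hence
\be
\sup_{x\in\cG}\Tr e^{-\beta S_R(x)}\leq C(\beta)\qquad\forall\beta>0.
\label{heat}\ee

Consider $\cF:=L^2[0,1]^{\otimes k}\otimes\ell^2(\fS_k)$. For bounded, piecewise
continuous functions $f_a$, put $\hat f_a:=\operatorname{diag}(f_a(i/N))_{i=1}^N$
and
\be
\iota_N(f_1\otimes\cdots\otimes f_k\otimes\sigma)
:=N^{-k/2}(\hat f_1\otimes\cdots\otimes\hat f_k)\,\sigma\in\cT[0].
\label{iota}\ee
We extend $\iota_N$ linearly to finite sums of such products, which we call
\emph{finite tensors}. It is equivariant if $(\sigma_1,\sigma_2)$ acts on $\cF$
by permuting the $f_a$ with $\sigma_1$ and sending $\sigma$ to
$\sigma_1\sigma\sigma_2^{-1}$. This representation is induced from the diagonal
subgroup. By Frobenius reciprocity, we can identify $\cF_R$ with $e\cF$ when
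$R=e\cT$, and with $e(\fh^{\otimes k}\otimes\ell^2(\fS_k))$ when
$R=R_{\lambda,\nu}$.

Take $w=f_1\otimes\cdots\otimes f_k\otimes\sigma$ and
$w'=f_1'\otimes\cdots\otimes f_k'\otimes\sigma'$. The trace defining
$\langle\iota_Nw,\iota_Nw'\rangle$ factorizes over the cycles of
$\sigma'\sigma^{-1}$, and each cycle contributes $O(N)$. So
\be
\langle\iota_Nw,\iota_Nw'\rangle\to\langle w,w'\rangle.
\label{iso}\ee
Next, $[E_{ji},\hat f]=(\partial_{ij}f)E_{ji}$ with
$\partial_{ij}f:=f(i/N)-f(j/N)$. If $E_{ji}$ is inserted in place $a$ of $w$ and
in place $b$ of $w'$, then the trace vanishes unless $a$ and $b$ lie in one
cycle, and that cycle contributes only $O(1)$. Thus, uniformly in $i\neq j$,
\be
\langle\iota_Nw,A_{ij}\iota_Nw'\rangle=\frac1N\sum_{a,b}
\overline{\partial_{ij}f_a}\;\partial_{ij}f_b'\,
\Bigl(\delta_{\sigma,\sigma'}\delta_{a,b}
\prod_{l\neq a}\langle f_l,f_l'\rangle+o(1)\Bigr).
\label{Aij}\ee

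For a symmetric kernel $\kappa\geq0$ on $[0,1]^2$, let $\cE_\kappa$ be the form
on $\cF$ obtained by applying $\frac12\iint\kappa(s,t)|f(s)-f(t)|^2\dd s\,\dd t$
in each of the $k$ variables and adding. The kernel $(q(s)-q(t))^{-2}$ gives the
form of $\sum_aL^{(a)}$, which we again call $\cE$. If symmetric arrays
$\kappa^N_{ij}$ are uniformly bounded and
$\kappa^N_{\lceil sN\rceil,\lceil tN\rceil}\to\kappa(s,t)$ almost everywhere,
then (\ref{Aij}) and dominated convergence give, for finite tensors,
\be
\frac1N\sum_{i<j}\kappa^N_{ij}\langle\iota_Nw,A_{ij}\iota_Nw'\rangle
\to\cE_\kappa(w,w').
\label{conv}\ee
We shall combine this with the fact that $D(x)\to0$ implies
$x_{\lceil sN\rceil}\to q(s)$ for almost every $s$.

If $R=R_{\lambda,\nu}$ and $w\in\cF_R$ is a finite tensor, then the limit in
(\ref{conv}) for $\kappa=1$ and $w'=w$ is $k\|w\|^2$. By (\ref{Cas}), the
operator $N^{-1}\sum_{i<j}A_{ij}$ equals $k+o(1)$ on $R[0]$ and is at most
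$k-1+o(1)$ on the other constituents of $e\cT$. Therefore
\be
\operatorname{dist}(\iota_Nw,R[0])\to0.
\label{top}\ee
For $R=e\cT$ this distance is zero.

\subsection{Two-sided estimates}

We can now compare $S_R(x)$ with an operator that does not depend on $x$.

\begin{claim}{Proposition 5.2}
Let $p\geq1$ and $\eta>0$. For large $N$ there are orthonormal vectors
$v_1,\ldots,v_p\in R[0]$ such that the operator
\be
S_*:=\Delta^R_{p+1}-\sum_{n=1}^p(\Delta^R_{p+1}-\Delta^R_n)\,
|v_n\rangle\langle v_n|
\ee
satisfies
\be
S_R(x)\geq S_*-\eta\qquad\forall x\in\cG,
\label{low}\ee
\be
\langle\Psi,S_R\Psi\rangle\leq\langle\Psi,(S_*+\eta)\Psi\rangle
\qquad\forall\Psi\in\cK\otimes\operatorname{span}\{v_1,\ldots,v_p\}.
\label{up}\ee
\end{claim}

\head{Proof}
By Lemma 3.1, the finite tensors with Lipschitz factors that lie in $\cF_R$ are a
form core for $L_R$. (Subtract the means of the factors if necessary, and apply
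$e$.) Choose orthonormal tensors $w_1,\ldots,w_p$ of this kind, close in the form
norm to the first $p$ eigenvectors of $L_R$. We can arrange that the matrix
$\cE(w_m,w_n)$ is at most $\operatorname{diag}(\Delta^R_n)+\eta/2$, and that
every unit vector $u\in\cF_R$ obeys
\be
\cE(u)\geq\Delta^R_{p+1}-\sum_{n=1}^p(\Delta^R_{p+1}-\Delta^R_n)
|\langle w_n,u\rangle|^2-\eta/2.
\label{spec}\ee
Project the $\iota_Nw_n$ to $R[0]$ and orthonormalize them to get the $v_n$. By
(\ref{iso}) and (\ref{top}), the orthonormalizing matrix tends to the identity,
and $\|v_n-\iota_Nw_n\|\to0$.

We begin with (\ref{up}). The projection to $R[0]$ commutes with the positive
operator $S_{\cT}(x)$, so it can only lower its expectation. It thus suffices to
show that, uniformly for unit vectors $\psi\in\cK$,
\be
\int\bigl|\langle\iota_Nw_m,S_{\cT}(x)\iota_Nw_n\rangle-\cE(w_m,w_n)\bigr|\,
|\psi(x)|^2\,\dd x\to0.
\label{mean}\ee
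By (\ref{Aij}) and the Lipschitz property, and by convexity,
\be
|\langle\iota_Nw_m,A_{ij}\iota_Nw_n\rangle|\leq C\frac{(j-i)^2}{N^3},\qquad
\frac{(j-i)^2}{(x_j-x_i)^2}\leq\frac1{j-i}\sum_{l=i}^{j-1}(x_{l+1}-x_l)^{-2}.
\ee
Hence the pairs with a given value of $j-i$ contribute at most $CQ(x)/N$ to the
matrix element. By (\ref{good}), the region $D>2\gamma_N$ is negligible in
(\ref{mean}), and the pairs with $j-i\leq\delta N$ contribute $O(\delta)$. On
the region $D\leq2\gamma_N$ the remaining pairs have $x_j-x_i\geq c\delta$, since
$\rho$ is bounded. By (\ref{conv}), their contribution converges along every
sequence of configurations in that region, and hence uniformly. The limit is the
part of $\cE(w_m,w_n)$ that comes from $|s-t|>\delta$. Letting $\delta\to0$ we
obtain (\ref{mean}).

Suppose now that (\ref{low}) fails along a sequence of $N$. Then there are
$x^N\in\cG$ and unit vectors $u_N\in R[0]$ with
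\be
\langle u_N,S_R(x^N)u_N\rangle<\langle u_N,S_*u_N\rangle-\eta
\leq\Delta^R_{p+1}.
\label{contra}\ee
By (\ref{iso}) we may pass to a subsequence such that
$\langle\iota_Nw,u_N\rangle\to\langle w,u\rangle$ for all finite tensors $w$,
with some $u\in\cF$. Equivariance gives $eu=u$. If a factor of the product
(\ref{iota}) is constant, then $\iota_Nw$ lies in a copy of
$\operatorname{End}((\bC^N)^{\otimes(k-1)})$ and is orthogonal to
$R_{\lambda,\nu}$. So $u\in\cF_R$ for both choices of $R$.

Fix an integer $E\geq E_*$. Proposition 5.1 gives $\|u_N-Pu_N\|\leq CE^{-1/2}$.
The vector $Pu_N$ is a combination of the tensors (\ref{inv}). After
multiplication by $N^{-k/2}$, these are asymptotically orthogonal and their norms
are bounded below, because every block has at least $c(E)N$ elements. Along a
subsequence the number of blocks is constant, while their endpoints divided by
$N$ and the coefficients of $Pu_N$ converge. So $\|Pu_N-\iota_Nw_E\|\to0$ for a
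finite tensor $w_E$ made of step functions. A diagonal subsequence serves all
$E$, and
\be
\|u-w_E\|\leq\limsup_N\|u_N-\iota_Nw_E\|\leq CE^{-1/2}.
\label{strong}\ee
In particular $\|u\|=1$.

Replace $(x_i-x_j)^{-2}$ in $S_{\cT}(x^N)$ by its minimum with a constant $K$.
The resulting operator is smaller, and its norm is at most $CK$ by (\ref{Cas}).
By (\ref{conv}) and (\ref{strong}), its expectation in $u_N$ tends to
$\cE_\kappa(u)$ with $\kappa=\min((q(s)-q(t))^{-2},K)$. Letting $K\to\infty$, we
find
\be
\cE(u)\leq\liminf_N\,\langle u_N,S_R(x^N)u_N\rangle.
\ee
Since $\langle v_n,u_N\rangle\to\langle w_n,u\rangle$, this and (\ref{contra})
contradict (\ref{spec}).\QED

\section{Determination of the spectra and partition functions}

For irreducible $R$ with $R[0]\neq0$, let $E_1(R)\leq E_2(R)\leq\cdots$ be the
eigenvalues of $H_R-E_0$. Let $\tilde E_1(R)\leq\tilde E_2(R)\leq\cdots$ be those
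of
\be
(H_0-E_0)\otimes1+1\otimes L_R\quad\hbox{on}\quad L^2(\cC)\otimes\cF_R.
\label{model}\ee
Both lists are taken with multiplicities. The free fermion part of
(\ref{model}) is kept at finite $N$, since its levels need not converge.

\begin{claim}{Theorem 6.1}
Under Assumption A, for every $\Lambda>0$,
\be
\lim_{N\to\infty}\ \sup_R\ \sup_{n\geq1}\
\bigl|\min(E_n(R),\Lambda)-\min(\tilde E_n(R),\Lambda)\bigr|=0,
\ee
where $R$ runs over all irreducible representations of $U(N)$ with $R[0]\neq0$.
In particular, the gap between the ground state of $H$ and its lowest
non-singlet state tends to $\Delta_1$. For large $N$ that state belongs to the
adjoint representation.
\end{claim}

\head{Proof}
By (G1), the configurations in $\cG$ lie in a fixed bounded interval. So
(\ref{Cas}) gives $S_R(x)\geq ck$ on $\cG$, with $c$ independent of
$R=R_{\lambda,\nu}$. If $ck\geq2\Lambda$, then by (\ref{bad})
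\be
H_R-E_0\geq H_0-E_0+2\Lambda(1-\1_{\mathrm{bad}})\geq\Lambda
\ee
for all $N$ beyond a bound independent of $R$. Also $L_R\geq k\Delta_1$. Only
finitely many pairs $\lambda,\nu$ thus remain. The case $k=0$ is trivial, and we
fix one of the others.

Apply Proposition 5.2 with $p$ so large that $\Delta^R_{p+1}>\Lambda$. Below
$\Lambda$, the operator $H_0-E_0+S_*$ has the same eigenvalues as (\ref{model}).
By (\ref{Pi}), the corresponding eigenvectors lie in
$\cK\otimes\operatorname{span}\{v_1,\ldots,v_p\}$. The min-max principle and
(\ref{up}) give $E_n(R)\leq\tilde E_n(R)+\eta$ whenever $\tilde E_n(R)<\Lambda$.

On the other hand, (\ref{low}) and $S_R\geq0$ show that
$S_R\geq S_*-\eta-\Delta^R_{p+1}\1_{\mathrm{bad}}$ on all of $\cC$. Together with
(\ref{bad}), this yields
\be
H_R-E_0\geq(1-o(1))\,(H_0-E_0+S_*)-\eta-o(1).
\ee
Hence $E_n(R)\geq\min(\tilde E_n(R),\Lambda)-\eta-o(1)$, uniformly in $n$. As
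$\eta$ is arbitrary, the limit is zero. The last assertions follow because
$\tilde E_1(R)\geq k\Delta_1$, with equality for $k=1$.\QED

Theorem 6.1 says nothing about the highly excited levels, which could a priori
dominate a thermal sum. The bound (\ref{heat}) excludes this.

\begin{claim}{Theorem 6.2}
Under Assumption A, let $R=R_{\lambda,\nu}$ with fixed partitions $\lambda,\nu$
of $k$. Then, locally uniformly in $\beta>0$,
\be
\lim_{N\to\infty}\frac{Z_R(\beta)}{Z_0(\beta)}=\frac1{k!}\sum_{\sigma\in\fS_k}
\chi^\lambda(\sigma)\chi^\nu(\sigma)\prod_j\zeta(j\beta)^{a_j(\sigma)},
\qquad\zeta(\beta)=\sum_{n\geq1}e^{-\beta\Delta_n}.
\label{main}\ee
For $R=\bS_\lambda\otimes\bS_\nu^*$ the same holds with $1+\zeta$ in place of
$\zeta$.
\end{claim}

\head{Proof}
By (\ref{trace}), we must show that the limit is $\Tr e^{-\beta L_R}$. The
min-max principle, (\ref{up}) and (\ref{Gibbs}) give
\be
Z_R(\beta)\geq(1-o(1))\,Z_0(\beta)\sum_{n=1}^pe^{-\beta(\Delta^R_n+\eta)}.
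\ee
For the opposite bound we use the Golden-Thompson inequality
$\Tr e^{-\beta(H_0+S)}\leq\Tr(e^{-\beta H_0}e^{-\beta S})$ \cite{Simon}. We apply
it to the bounded operator $S=\min(S_R,K)$ and let $K\to\infty$. Since
$\dim R[0]\leq N^{2k}$, the second part of (\ref{bad}) leads to
\be
\frac{Z_R(\beta)}{Z_0(\beta)}\leq\sup_{x\in\cG}\Tr e^{-\beta S_R(x)}+o(1).
\ee
For $x\in\cG$, (\ref{low}) and (\ref{heat}) imply
\be
\Tr e^{-\beta S_R(x)}\leq\sum_{n=1}^pe^{-\beta(\Delta^R_n-\eta)}
+C(\beta/2)\,e^{-\beta(\Delta^R_{p+1}-\eta)/2}.
\ee
Let $N\to\infty$, then $\eta\to0$ and $p\to\infty$. All the estimates are
uniform on compact sets of $\beta$.\QED

If the $U(N)$ symmetry is gauged, then the holonomy $\Omega\in U(N)$ around the
thermal circle becomes a random matrix. Its law is
\be
\frac{\Tr(\hat\Omega\,e^{-\beta H})}{Z_0(\beta)}\,\dd\Omega,\qquad
(\hat\Omega\Psi)(M):=\Psi(\Omega^{-1}M\Omega),
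\label{hol}\ee
where $\dd\Omega$ is the normalized Haar measure. The numerator is the twisted
partition function of \cite{BK}. It is non-negative because the heat kernel is,
and its integral is $Z_0(\beta)$.

\begin{claim}{Corollary 6.3}
For every $\beta>0$, the Polyakov loops $\tr\Omega^j$, $j\geq1$, converge in
finite dimensional distributions to independent, centred, rotation invariant
complex Gaussian variables $\xi_j$ with
\be
\mathbb{E}|\xi_j|^2=j\,\bigl(1+\zeta(j\beta)\bigr).
\ee
\end{claim}

\head{Proof}
The expectation of the character of $R$ under (\ref{hol}) is $Z_R/Z_0$. For
$\sigma\in\fS_k$, the Frobenius formula reads
\be
p_\sigma:=\prod_j(\tr\Omega^j)^{a_j(\sigma)}
=\sum_\lambda\chi^\lambda(\sigma)\tr\bS_\lambda(\Omega).
\ee
The law (\ref{hol}) is invariant under the centre of $U(N)$, so the expectation
of $p_\sigma\overline{p_\tau}$ vanishes unless $\sigma$ and $\tau$ have the same
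degree. For equal degrees we use Theorem 6.2 for $\bS_\lambda\otimes\bS_\nu^*$
and the orthogonality of the characters of $\fS_k$. The expectation tends to zero
if $\sigma$ and $\tau$ are not conjugate, and otherwise to
$\prod_ja_j!\,[j(1+\zeta(j\beta))]^{a_j}$, where $a_j=a_j(\sigma)$. These are the
mixed moments of the $\xi_j$, and they determine the joint law.\QED

\head{Remark 6.4}
For $V=\frac12y^2$ one has $\Delta_n=n$. Then (\ref{main}) is Stanley's formula
\cite{Stan} for the stable generalized exponents of $SL(N,\bC)$, and the variance
$j/(1-e^{-j\beta})$ agrees with \cite{Sund,AMMPV}. For any $V$, the variances
tend as $\beta\to\infty$ to the values $j$ found by Diaconis and Shahshahani
\cite{DS} for the Haar measure. The trial function $f(y)=y$ shows that
$\Delta_1\leq1/(2\operatorname{Var}\rho)$. For the critical quartic potential
with walls this bound is $5\sqrt2/3\pi\approx0.7503$, while the numerical value
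in \cite{KLM} is $0.7416$.

\head{Remark 6.5}
Assumption A cannot simply be dropped. Let $J=\bR$, and suppose that $V-\mu$ has
simple zeros except for one non-degenerate local minimum at $y_*$, with
$V(y_*)=\mu$. Lower $V$ by $\delta$ near $y_*$. For small $\delta>0$ the new
potential satisfies Assumption A, and its Fermi sea has a small component around
$y_*$. Use the indicator function of this component, minus its mean, as a trial
function. It bounds the new $\Delta_1$ by $\int\rho(y)(y-y_*)^{-2}\dd y+o(1)$ as
$\delta\to0$. By Theorem 6.1, if $\delta=\delta_N\to0$ slowly enough, then the
non-singlet gap is asymptotically at most this integral. The integral can be
made arbitrarily small by placing $y_*$ far away, without changing $\rho$ or
equation (\ref{MO}).

\section{Conclusion}

We have shown that, at bounded excitation energy, one-matrix quantum mechanics
separates at large $N$ into the free fermions and a gas of non-interacting
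adjoint quanta with the energies $\Delta_n$ of Marchesini and Onofri. Theorem 6.1
gives the levels in all sectors together with their multiplicities. Theorem 6.2
and Corollary 6.3 give the thermal consequences at every temperature. These
statements hold in the double scaling limit, where the $\Delta_n$ obey the Regge
law (\ref{Regge}).

Some related questions are not settled here. First, the free energy of the
ungauged model is of order $N^2$ and involves representations with $k$ of order
$N^2$. Theorem 6.2 does not reach them, and so it does not prove the low
temperature expansion or the phase diagram proposed in \cite{KLMY}. Second, the
long strings of \cite{Mal} have energies of order $\log N$ in the double scaling
limit, beyond the range of Theorem 6.1. To detect them one would need the
corrections to (\ref{main}). Third, at a degenerate maximum of the potential the
series that produces the logarithm in (\ref{nest}) converges. Our compactness
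argument then fails, and the multicritical models require a separate study.

\appendix

\section{On the Marchesini-Onofri operator}

\head{Proof of Lemma 3.1}
By truncation, bounded functions are dense in the form domain. Since
$|q(s)-q(t)|\geq|s-t|/\max\rho$, the form $\cE$ is dominated by a multiple of the
squared $H^{1/2}$ norm. The function $q$ is $C^1$ outside a finite set
$X\subset[0,1]$ containing $0$ and $1$. Points have zero $H^{1/2}$ capacity. So
there are Lipschitz functions $0\leq\chi_n\leq1$, equal to $1$ near $X$, that
tend to zero almost everywhere and in $H^{1/2}$. For bounded $f$ in the form
domain,
\be
\cE(\chi_nf)\leq2\|f\|_\infty^2\,\cE(\chi_n)
+\iint\chi_n(s)^2\frac{|f(s)-f(t)|^2}{(q(s)-q(t))^2}\,\dd s\,\dd t\to0.
\ee
The function $(1-\chi_n)f$ has compact support in the set where $q$ is $C^1$. It
therefore belongs to $H^{1/2}$, and can be approximated by mollification.\QED

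\head{Proof of Theorem 3.2}
We count eigenvalues by the min-max principle. Fix a small $\delta>0$. Choose
Lipschitz functions with $\chi_0^2+\sum_z\chi_z^2=1$, where $\chi_z$ is supported
within distance $\delta$ of the critical point $z$, and $\chi_0$ vanishes within
distance $\delta/2$ of all critical points. The kernels
$(\chi(x)-\chi(y))^2/(x-y)^2$ are bounded, and thus
\be
\cE(f)=\cE(\chi_0f)+\sum_z\cE(\chi_zf)+O(\|f\|^2).
\ee
Let $n(E)$ be the counting function of $\cE$. Let $n_0(E)$ and $n_z(E)$ be those
of its restrictions to functions with the supports just described. The cross
terms between different $z$ are bounded, so that, with $C$ depending on $\delta$,
\be
\sum_zn_z(E-C)\leq n(E)\leq n_0(E+C)+\sum_zn_z(E+C).
\label{A1}\ee

If $\int_If\rho=0$ on an interval $I$, then the square $I\times I$ contributes at
least $|I|^{-2}\int_I\rho\int_I|f|^2\rho$ to (\ref{form}). By the Cauchy-Schwarz
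inequality, $|I|^{-2}\int_I\rho\geq(\int_I1/\rho)^{-1}$. Away from the critical
points, $1/\rho$ is integrable over $\{\rho>0\}$. Cutting this region into
intervals with $\int_I1/\rho<1/E$, we get $n_0(E)=O(E)$.

Now let $z=0$ be a critical point, and put $\omega:=|V''(z)|^{1/2}$. For $f$
supported in $|y|\leq\delta$, the pairs with one point outside $|y|\leq2\delta$
contribute $O(\|f\|^2)$. On $|y|\leq2\delta$ we may replace $\rho$ by
$\omega|y|/\pi$. This changes the Rayleigh quotient by a factor that tends to $1$
as $\delta\to0$. The new quotient is invariant under dilations, so we take
$2\delta=1$ in computing it.

On the positive side put $y=e^{-t}$ and $u(t):=yf(y)$. Then $u$ is supported in
$t\geq\log2$, and $\|f\|^2=\frac\omega\pi\|u\|^2$. With
$G(t):=1/(4\sinh^2\frac t2)$, the pairs on this side contribute
$(\omega/\pi)^2$ times
\begin{align}
&\frac12\int_0^\infty\!\!\int_0^\infty G(t-s)
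\bigl|u(t)e^{(t-s)/2}-u(s)e^{(s-t)/2}\bigr|^2\dd s\,\dd t\nonumber\\
&\quad=\frac12\int_0^\infty\!\!\int_0^\infty G(t-s)|u(t)-u(s)|^2\dd s\,\dd t
+\int|u(t)|^2\log(e^t-1)\,\dd t.
\label{A2}\end{align}
The identity follows by removing the strip $|t-s|<\varepsilon$, expanding the
square, and using $G(t)(e^t-1)=e^t/(e^t-1)$. Extending the last double integral
to $\bR^2$ costs $O(\|u\|^2)$, and $G(t)-t^{-2}$ is integrable. Hence (\ref{A2})
equals $\langle u,(\pi|\mathrm{i}\partial_t|+t)u\rangle+O(\|u\|^2)$.

If $z$ is an endpoint of $J$, then we have arrived, up to a bounded term, at the
form of
\be
T_b:=\omega|\mathrm{i}\partial_t|+bt\quad
\hbox{on functions supported in }t\geq\log2,
\ee
with $b=\omega/\pi$. If $z$ is an interior point, there are also pairs on
opposite sides. Since $\int_0^1y'(y+y')^{-2}\dd y'=t+O(1)$, they add
$\omega t/\pi+O(1)$ on each side. They also couple the sides through an
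integrable kernel proportional to $1/\cosh^2\frac{t-s}2$, which is a bounded
perturbation. So we get two copies of $T_b$ with $b=2\omega/\pi$.

The symbol $\omega|\xi|+bt$ is Lipschitz. For coherent states with a smooth,
compactly supported window, it is therefore both an upper and a lower symbol of
$T_b$ up to bounded errors. The Berezin-Lieb inequalities \cite{Ber,Lieb} bound
the heat trace by the phase space integrals of the exponentials of these
symbols. We use the coherent states that meet the half-line for the upper bound,
and those supported in it for the lower bound. The result is
\be
\Tr e^{-\beta T_b}\sim\frac1{2\pi}\int_0^\infty\!\!\int_\bR
e^{-\beta(\omega|\xi|+bt)}\dd\xi\,\dd t=\frac1{\pi\omega b\beta^2}
\qquad(\beta\to0).
\ee
By Karamata's theorem, $T_b$ has $(1+o(1))E^2/(2\pi\omega b)$ eigenvalues below
$E$. In both cases the total is $(1+o(1))E^2/2\omega^2$. Inserting this in
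(\ref{A1}), and letting first $E\to\infty$ and then $\delta\to0$, we obtain
(\ref{Regge}). In particular $n(E)$ is finite, so the spectrum is discrete.\QED

\section{On the one-particle estimates of Lemma 4.1}

We first note that
\be
|V_N(y)-\mu_N|\geq c\,d(y)^2\ \hbox{ on }J,\qquad
\mu_N-V_N(y)\geq c\,d(y)|V_N'(y)|\ \hbox{ for allowed }y.
\label{B1}\ee
This is clear near a simple zero of $V-\mu$ and away from all its zeros. Near a
critical point, let $m$ be the local maximum of $V_N$, so that $|V_N'(y)|$ is
comparable to $|y-m|$. Let $a$ be the turning point on the same side of $m$ as
$y$, possibly $a=m$. Then
\be
|V_N(y)-\mu_N|\geq|V_N(y)-V_N(a)|\geq c\,|y-a|\,(|y-m|+|a-m|),
\ee
which gives both inequalities.

\head{Proof of (a)}
We use Agmon's argument. Let $\varphi$ be a normalized eigenfunction of $h$ with
eigenvalue $\epsilon\leq\epsilon_N+W$. On $F':=\{V_N>\mu_N,\ d\geq\ell_N/2\}$,
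(\ref{B1}) gives $NV_N-\epsilon\geq c_1^2N\ell_N^2$ with a constant $c_1>0$.
Define the bounded Lipschitz function
$g:=c_1N\ell_N\min(d-\ell_N/2,\ell_N/2)$ on $F'$, and $g:=0$ elsewhere. The
identity
$\langle e^g\varphi,(h-\epsilon)e^g\varphi\rangle=\|g'e^g\varphi\|^2/2N$ implies
\be
\tfrac12c_1^2N\ell_N^2\int_{F'}e^{2g}|\varphi|^2
\leq\int_{J\setminus F'}(\epsilon-NV_N)_+|\varphi|^2\leq CN.
\ee
On $F$ we have $2g=c_1(\log N)^4$. By (\ref{Weyl}) there are $O(N)$ such
eigenfunctions, and summing over them proves (a).

\head{Proof of (b)}
Put $p:=\sqrt{2(\mu_N-V_N(y))}\geq c\,d(y)$. By (\ref{adm}), $Nrp\to\infty$ and
$W=o(Np^2)$, uniformly. By (\ref{B1}) and the bound on $V_N''$, we have
$|V_N-V_N(y)|\leq C\theta p^2$ on $I$. Choose a real $\chi\in C_c^\infty(I)$ with
$\|\chi\|=1$, $\chi^2\leq C/r$, $\|\chi'\|\leq C/r$ and $\|\chi''\|\leq C/r^2$.
For $\varphi_\xi(t):=\chi(t)e^{\mathrm{i}N\xi t}$ with $|\xi|\leq p/2$,
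\be
\bigl\|\bigl(h-N(\tfrac12\xi^2+V_N(y))\bigr)\varphi_\xi\bigr\|
\leq C\Bigl(\frac1{Nr^2}+\frac pr+\theta Np^2\Bigr)\leq\frac{Np^2}8,
\label{B2}\ee
provided that $\theta$ is small. The number $N(\frac12\xi^2+V_N(y))$ lies at
least $Np^2/4$ below $\epsilon_N-W$. Therefore $\|P_-\varphi_\xi\|^2\geq3/4$.
Plancherel's theorem now gives
\be
\frac Cr\Tr(\1_IP_-)\geq\Tr(\chi^2P_-)
=\frac N{2\pi}\int_\bR\|P_-\varphi_\xi\|^2\dd\xi\geq\frac{3Np}{8\pi},
\label{B3}\ee
and (b) follows.

\head{Proof of (c)}
Fix $\eta>0$ and a compact subinterval of $\{\rho>0\}$. Cut it into intervals $I$
of a small fixed length $r$, and choose $y\in I$. Repeat the preceding argument
with $\chi^2\leq(1+\eta)/r$ and $|\xi|\leq(1-\eta)p$. The left side of (\ref{B2})
is now at most $CrN+O(1)$, while the distance to $\epsilon_N-W$ is at least
$c\eta N$. For small $r$ we thus have $\|P_-\varphi_\xi\|^2\geq1-\eta$. As in
(\ref{B3}), this gives $\Tr(\1_IP_-)\geq(1-3\eta)Nrp/\pi$, where
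$p/\pi\to\rho(y)$. Sum over the intervals, let $r$ and $\eta$ tend to zero, and
exhaust $\{\rho>0\}$.\QED

\begin{thebibliography}{99}

\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi and J.B. Zuber,
{\it Planar diagrams}, Commun. Math. Phys. \textbf{59} (1978) 35-51

\bibitem{Kleb} I.R. Klebanov, {\it String theory in two dimensions},
{\tt arXiv:hep-th/9108019}

\bibitem{GK} D.J. Gross and I.R. Klebanov,
{\it Vortices and the non-singlet sector of the $c=1$ matrix model},
Nucl. Phys. \textbf{B354} (1991) 459-474

\bibitem{BK} D. Boulatov and V. Kazakov,
{\it One-dimensional string theory with vortices as the upside-down matrix
oscillator}, Int. J. Mod. Phys. \textbf{A8} (1993) 809

\bibitem{Mal} J. Maldacena,
{\it Long strings in two dimensional string theory and non-singlets in the
matrix model}, JHEP \textbf{09} (2005) 078, {\tt arXiv:hep-th/0503112}

\bibitem{KKK} V. Kazakov, I.K. Kostov and D. Kutasov,
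{\it A matrix model for the two-dimensional black hole},
Nucl. Phys. \textbf{B622} (2002) 141-188

\bibitem{MO} G. Marchesini and E. Onofri,
{\it Planar limit for $SU(N)$ symmetric quantum dynamical systems},
J. Math. Phys. \textbf{21} (1980) 1103-1110

\bibitem{KLM} I.R. Klebanov, H.W. Lin and P. Meshcheriakov,
{\it Regge trajectories from the adjoint sector of Matrix Quantum Mechanics},
{\tt arXiv:2603.04522}

\bibitem{KLMY} I.R. Klebanov, H.W. Lin, P. Meshcheriakov and J. Yeh,
{\it Non-singlets and the phase diagram of Matrix Quantum Mechanics},
{\tt arXiv:2610.32856}

\bibitem{Stan} R.P. Stanley,
{\it The stable behavior of some characters of $SL(n,\bC)$},
Linear and Multilinear Algebra \textbf{16} (1984) 3-27

\bibitem{Sund} B. Sundborg,
{\it The Hagedorn transition, deconfinement and $N=4$ SYM theory},
Nucl. Phys. \textbf{B573} (2000) 349-363

\bibitem{AMMPV} O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and
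M. Van Raamsdonk,
{\it The Hagedorn/deconfinement phase transition in weakly coupled large $N$
gauge theories}, Adv. Theor. Math. Phys. \textbf{8} (2004) 603-696

\bibitem{DSC} P. Diaconis and L. Saloff-Coste,
{\it Comparison techniques for random walk on finite groups},
Ann. Probab. \textbf{21} (1993) 2131-2156

\bibitem{KS} K. Kuwae and T. Shioya,
{\it Convergence of spectral structures: a functional analytic theory and its
applications to spectral geometry}, Comm. Anal. Geom. \textbf{11} (2003) 599-673

\bibitem{FP} L. Feh\'er and B.G. Pusztai,
{\it Twisted spin Sutherland models from quantum Hamiltonian reduction},
J. Phys. \textbf{A41} (2008) 194009

\bibitem{Koike} K. Koike,
{\it On the decomposition of tensor products of the representations of the
classical groups: by means of the universal characters},
Adv. Math. \textbf{74} (1989) 57-86

\bibitem{Simon} B. Simon, Trace Ideals and Their Applications, second edition,
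American Mathematical Society, 2005

\bibitem{DS} P. Diaconis and M. Shahshahani,
{\it On the eigenvalues of random matrices},
J. Appl. Probab. \textbf{31A} (1994) 49-62

\bibitem{Ber} F.A. Berezin,
{\it Covariant and contravariant symbols of operators},
Math. USSR Izv. \textbf{6} (1972) 1117-1151

\bibitem{Lieb} E.H. Lieb, {\it The classical limit of quantum spin systems},
Commun. Math. Phys. \textbf{31} (1973) 327-340

\end{thebibliography}
\end{document}
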